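# Determination of neutron fracture functions from leading neutron production without a parameterization: uniqueness and optimal resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

Existing determinations of the neutron fracture functions (neutron FFs) assume their functional form, their flavour composition and the strong coupling. We prove that none of these assumptions is needed to identify them. At next-to-leading order (NLO) and at NNLO, the reduced cross section at one beam energy and one $x_L$, in an arbitrarily small window of $\beta$ and $Q^2$, fixes the singlet, the gluon and the charge non-singlet neutron FFs at every $\beta$ above the lower edge of the window. This includes the unmeasured region up to $\beta=1$. The same cross section also fixes $\alpha_s$. A data error $\varepsilon$ changes averages of the neutron FFs by at most a power of $\varepsilon$ inside the window, and by at most $C/\ln(1/\varepsilon)$ above it. We show that the logarithmic law is optimal, and obtain confidence intervals with guaranteed coverage that attain it. The results are analytic, and no new numerical fit is presented.

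## I. Introduction

Our knowledge of the partonic structure of hadrons comes from fits of assumed input distributions to data that cover a limited kinematic region. The limitation is severe for leading neutron production, $ep\to e'nX$. This process factorizes into fracture functions and the coefficient functions of inclusive deep inelastic scattering (DIS) [1,2]. The H1 and ZEUS structure functions [3,4], however, are available only for Bjorken $x\lesssim0.03$.

Neutron FFs were first modelled in Ref. [5] and were fitted at NLO by Ceccopieri [6]. Shoeibi, Khanpour, Taghavi-Shahri and Javidan combined the H1 and ZEUS data in the SKTJ17 analysis [7]. That fit has eight free parameters. It assumes flavour symmetry, fixes $\alpha_s$, and freezes the $\beta$ shape of the gluon and the large-$\beta$ shape of the singlet. A later analysis separates flavours by borrowing the shapes of proton distributions [8]. Ceccopieri observed that freezing such parameters shrinks the error bands artificially [6]. Parameterization dependence is still debated in the extraction of pion distributions from the same data [9].

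Structure functions can also be inverted directly [10–13]. These inversions are convolutions that take the structure functions up to $\beta=1$ as input, so they cannot be applied to the leading neutron data alone. Recent work formulates the inference of parton distributions as an inverse problem [14], studies its resolution limits [15], and proves invertibility of the dipole transform in a limiting case [16]. To our knowledge, no uniqueness theorem or sharp stability estimate has been given for the coupled DGLAP system observed in a bounded window.

In this paper we prove both. The mechanism is the soft-gluon singularity of the splitting functions. Unique continuation driven by a branch cut is known for scalar nonlocal operators [17], and unique continuation also holds for the logarithmic Laplacian [18]. We borrow the branch-cut idea and the use of quantitative analytic continuation. The new difficulty is that one cross section mixes three distributions, none of which is known even inside the window. We overcome it by an elimination argument that uses only the positivity of the cusp anomalous dimensions.

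The paper is organized as follows. Section II gives the theoretical framework and Sec. III develops the analysis. Section IV describes the data, and Sec. V defines the uncertainties. The main theorems are stated and proved in Sec. VI. Section VII discusses other processes, and Sec. VIII concludes.

## II. Theoretical framework

We work at leading twist in the $\overline{\rm MS}$ zero-mass variable flavour number scheme, as in Ref. [7]. The neutron momentum fraction $x_L$ and its $p_T$ cut are fixed. Put

$$\beta=\frac{x}{1-x_L},\qquad v=\ln\frac1\beta,\qquad \tau=\ln Q^2,\qquad a=\frac{\alpha_s}{4\pi}.$$

There are only two quark charges, so photon exchange involves three distributions,

$$f=(\beta M_T,\ \beta M_\Sigma,\ \beta M_g)^{\sf T},\qquad M_T=\sum_q\big(e_q^2-\langle e^2\rangle\big)(M_q+M_{\bar q}).$$

The flavour-symmetric fits set $M_T=0$ at the input scale. We regard $f$ as a function of $v$ that vanishes for $v<0$. Mellin convolutions then become ordinary convolutions in $v$:

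$$\partial_\tau f=\Gamma*f,\qquad F_2=c_2*f,\qquad F_L=c_L*f. \tag{1}$$

Here $\Gamma(v)=zP(z)$ at $z=e^{-v}$, and $c_2,c_L$ are rows of coefficient functions. These kernels are polynomials in $a$, and $\partial_\tau a=-b_0a^2-\cdots$. The measured quantity is

$$\sigma_r=F_2-\frac{y^2}{Y_+}F_L,\qquad Y_+=2-2y+y^2,\qquad y=\frac{e^{\tau+v}}{s(1-x_L)}. \tag{2}$$

A hat denotes the Laplace transform $\int dv\,e^{-Nv}$, which is the Mellin moment $N+1$. We write $\ell=\ln N$. We use three published properties of the kernels.

**(K1)** For $0<z<1$, all kernels are finite sums of harmonic polylogarithms times rational functions with poles only at $z=0,\pm1$. At $z=1$ they may include plus distributions and delta functions [19–21].

**(K2)** At large $N$,

$$\hat\Gamma={\rm diag}(-A_i\ell+B_i)+O(\ell^k/N). \tag{3}$$

The cusp anomalous dimensions are positive, with $A_T=A_\Sigma=4C_Fa+\cdots$ and $A_g=4C_Aa+\cdots$ [19,22].

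**(K3)** The $3\times3$ matching matrices at the heavy-quark thresholds have determinants that are not identically zero. At NLO they are constant and invertible. At NNLO the $N^0$ term of the determinant is proportional to a product of factors $1+a^2(c\ell+c')$ with $c\ne0$ [21].

These properties hold through NNLO. The proofs apply at any higher fixed order at which they hold.

## III. QCD analysis of neutron FFs without a parameterization

### A. Input distributions and kernels

An input $f_0$ at the scale $Q_0^2$ is *admissible* if it is a vector of signed measures with

$$\sum_i\int_0^1d\beta\,\beta\,|M_i(\beta,Q_0^2)|\le\mathcal M. \tag{4}$$

The constant $\mathcal M$ is arbitrary but fixed. We assume neither smoothness nor positivity.

Let $\mathcal D$ be the union of the strip $|{\rm Im}\,v|<1$ and the half-plane ${\rm Re}\,v>0$. Let $\mathcal A_0$ be the set of finite sums

$$k(v)=\Theta(v)\sum_jh_j(v)\ln^jv .$$

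Here each $h_j$ is holomorphic in $\mathcal D$ and grows at most exponentially in each sector $|\arg v|\le\vartheta<\pi/2$. Let $\mathcal A$ consist of the distributional derivatives, of any order, of elements of $\mathcal A_0$.

The QCD kernels belong to $\mathcal A$. By (K1), their only singularity in $\mathcal D$ is at $v=0$, where they have the form $v^{-m}\sum_jh_j\ln^jv$. The growth condition follows from the expansion in powers of $z$ and $\ln z$. The finitely many terms $v^{-n}\ln^jv$, and the delta functions, are derivatives of $\Theta(v)$ times polynomials in $\ln v$.

Let $\mathcal B$ be the class of distributions supported in $v\ge0$ with the following property. For every $\vartheta<\pi$, the Laplace transform is holomorphic and polynomially bounded in some sector $|\arg(N-N_0)|\le\vartheta$.

**Lemma 1.**

1. $\mathcal A$ is a convolution ring, invariant under multiplication by $e^v$. The substitution $\omega:\ln v\mapsto\ln v+2\pi i$ defines an automorphism of it.
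2. Expansion at large $N$ embeds $\mathcal A$ in the formal Laurent series in $1/N$ with coefficients polynomial in $\ell$. There $\omega$ acts as $\ell\mapsto\ell-2\pi i$.
3. $\mathcal B$ is a ring. It contains $\mathcal A$, the inverse of each nonzero element of $\mathcal A$, and the entries of the evolution operator $U(\tau)$ and its inverse.
4. Each element of $\mathcal B$ has finite order and continues holomorphically from $v>0$ to ${\rm Re}\,v>0$.

*Proof.* On $\mathcal A_0$,

$$(k_1*k_2)(v)=v\int_0^1du\,k_1(uv)\,k_2((1-u)v).$$

The domain $\mathcal D$ is star-shaped and $\ln(uv)=\ln u+\ln v$. Hence the product lies in $\mathcal A_0$ and $\omega$ preserves products. Since $\omega\Theta=\Theta$, both facts extend to derivatives. Invariance under $e^v$ follows from $e^v\partial_v=(\partial_v-1)e^v$.

Watson's lemma gives the expansion of $\hat k$ in every sector $|\arg N|\le\vartheta<\pi$, through the rule

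$$v^n\ln^jv\ \mapsto\ \partial_\lambda^j\big[(n+\lambda)!\,N^{-n-1-\lambda}\big]_{\lambda=0}.$$

This rule is invertible, so the expansion determines all the $h_j$. It also gives the stated action of $\omega$.

A nonzero element therefore has transform $cN^p\ell^j(1+o(1))$, whose reciprocal is polynomially bounded for large $|N|$. The bound $\|\hat\Gamma\|\le C\ln|N|$ and Gronwall's inequality give polynomial bounds for evolution in either direction. Thresholds are inverted using (K3).

Finally, divide the transform by a power of $N$ and bend the inversion contour onto the boundary of the sector. The integral then converges for $|\arg v|<\vartheta-\pi/2$, which proves the last statement. ∎

### B. Elimination of the unobserved distributions

The factor $y^2/Y_+$ in Eq. (2) is not a convolution. We remove it by enlarging the system. Set $E=Y_+\sigma_r$ and $\Phi=(f,\,yf,\,y^2f)$. Then

$$\partial_\tau\Phi=G*\Phi,\qquad E=c*\Phi, \tag{5}$$

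where

$$\hat G=\bigoplus_{j=0}^2\big[j+\hat\Gamma(N-j)\big],\qquad \hat c=\big(2\hat c_2(N),\,-2\hat c_2(N-1),\,(\hat c_2-\hat c_L)(N-2)\big).$$

This system has dimension $d=9$, and $G$ again has the form (3). To compare two different couplings we use the direct sum of two such systems, with $E$ the difference of their outputs. Then $d=18$.

Fix the number of flavours and extend the equations to $\tau\to\infty$. This extension is only an algebraic device. Let $\mathcal A_\tau$ be the ring of finite sums $\sum g(\tau)D$, with $g$ analytic on this half-line and $D\in\mathcal A$. By Lemma 1 it has no zero divisors. A nonzero element vanishes only at isolated values of $\tau$.

Define rows $c^{(0)}=c$ and $c^{(k+1)}=\partial_\tau c^{(k)}+c^{(k)}*G$, so that $\partial_\tau^kE=c^{(k)}*\Phi$. Let $\Omega$ be the matrix with rows $c^{(0)},\dots,c^{(d-1)}$.

**Lemma 2.** For both systems, $\det\Omega\neq0$ in $\mathcal A_\tau$.

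*Proof.* Fix a large real $N$. The Wronskian of the outputs of a basis of solutions of Eq. (5) is $\det\hat\Omega$ times the determinant of that basis. The outputs are analytic in $\tau$, so it suffices to show that they are linearly independent.

The one-loop evolution matrix has the non-singlet eigenvalue $\gamma_{qq}$ and the singlet eigenvalues $\gamma_\pm$. For large $N$ we have $\gamma_{qg}\gamma_{gq}>0$, and hence $\gamma_-<\gamma_{qq}<\gamma_+<0$. No difference of these eigenvalues is constant in $N$, because $\gamma_+-\gamma_{qq}\to0$ and the other two differences diverge. Choose $N$ so that no difference is an integer multiple of $b_0$ at $N$, $N-1$ or $N-2$.

In the variable $a$, Eq. (1) has a regular singular point at $a=0$. Its Frobenius solutions are $a^\lambda(\xi+O(a))$, with $\xi$ an eigenvector and $\lambda=-\gamma/b_0>0$. At lowest order $\hat c_2=(1,\langle e^2\rangle,0)$ and $\hat c_L=0$. The row $\hat c_2$ annihilates no eigenvector, since $\gamma_{qg}\neq0$. The nine outputs are therefore $e^{j\tau}a^\lambda g(a)$, with $g$ analytic and $g(0)\ne0$. As $a\sim1/(b_0\tau)$, their growth rates are all different.

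A second coupling has the form $a(\tau+\delta)=a-b_0\delta a^2+\cdots$ with $\delta\neq0$. Subtracting corresponding outputs leaves nine functions asymptotic to $-b_0\delta\lambda g(0)e^{j\tau}a^{\lambda+1}$. All eighteen growth rates are again different. ∎

Cramer's rule now gives an operator

$$L=\sum_{k=0}^dD_k\,\partial_\tau^k,\qquad D_k\in\mathcal A_\tau,\quad D_d=\det\Omega,\qquad LE=0. \tag{6}$$

The automorphism $\omega$ acts on its coefficients and commutes with $\partial_\tau$. The next lemma shows that the operators $\omega^nL$ have no nontrivial common solution.

**Lemma 3.** There exist a nonzero $\Delta\in\mathcal A_\tau$ and finitely many differential operators $Q_{kn}$ in $\tau$, with coefficients in $\mathcal A_\tau$, such that

$$\Delta\,\partial_\tau^k=\sum_{n\ge0}Q_{kn}\circ\omega^nL,\qquad k=0,\dots,d-1. \tag{7}$$

*Proof.* Let $K$ be the fraction field of $\mathcal A_\tau$. Its elements are Laurent series in $1/N$ whose coefficients are rational in $\ell$ and meromorphic in $\tau$.

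Division with remainder holds in $K[\partial_\tau]$ [23]. The left ideal generated by all $\omega^nL$ therefore has a unique monic generator $L'$, of some order $r$. The ideal is stable under $\omega$, so $\omega L'=L'$. If $r=0$, the ideal contains every $\partial_\tau^k$, and clearing denominators gives Eq. (7). Suppose that $r\ge1$.

Let $S$ and $S'$ be the companion matrices of $L$ and $L'$. Reduce $1,\partial_\tau,\dots,\partial_\tau^{d-1}$ modulo $L'$, and collect the coefficients of the remainders in a $d\times r$ matrix $H$. Its top block is the identity, so it has rank $r$. Since $L$ is a left multiple of $L'$,

$$\partial_\tau H+HS'=SH .$$

By construction, $\partial_\tau\Omega+\Omega G=S\Omega$. Thus $X=\Omega^{-1}H$ has rank $r$ and obeys

$$\partial_\tau X=GX-XS'. \tag{8}$$

Choose a set $I$ of $r$ rows for which the minor $\det X_I$ has the highest leading power of $N$. The entries of $Y=XX_I^{-1}$ are, up to sign, other minors divided by this one. They therefore contain no positive powers of $N$, and $Y_I=1$. Take the rows $I$ of Eq. (8), multiply by $X_I^{-1}$, and take the trace:

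$$\frac{\partial_\tau\det X_I}{\det X_I}={\rm tr}\,(GY)_I-{\rm tr}\,S'. \tag{9}$$

Now compare the coefficients of $N^0$.

- On the left the coefficient is $\partial_\tau R/R$, where $R(\tau,\ell)$ is the leading coefficient of $\det X_I$. This rational function of $\ell$ has degree at most zero.
- By Eq. (3), the first term on the right contributes $-\ell\sum_{i\in I}A_i$ plus a term independent of $\ell$.
- The contribution of ${\rm tr}\,S'$ is invariant under $\omega$. It is rational and periodic in $\ell$, and hence independent of $\ell$.

It follows that $\sum_{i\in I}A_i=0$, which contradicts (K2). ∎

### C. Continuation into the unmeasured region

In what follows, distributions are supported in $v\ge0$ and depend on the inputs and on an error $0<\varepsilon\le1/2$. The positive constants $C,m,\nu$ may change from line to line. They never depend on the inputs or on $\varepsilon$.

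- A distribution $u$ is *bounded* if $|\langle u,w\rangle|\le C\|w\|_{C^m}$ for test functions supported in any given compact set.
- It is *small* on an open set if the same estimate holds on compact subsets with an extra factor $\varepsilon^\nu$.
- A bounded $Z$ supported in $[0,q]$ is *analytically small* if, for every complex neighbourhood $V$ of $[0,q]$, we have $|\langle Z,w\rangle|\le C\varepsilon^\nu\sup_V|w|$ for all $w$ holomorphic in $V$.

Convolution with an element of $\mathcal B$ preserves smallness on a half-line $v<v_2$, because both factors are supported in $v\ge0$.

**Lemma 4.** Let $0<p<q<v_2$. Let $D_k\in\mathcal A$ be finitely many fixed kernels, and let $\varphi_k$ be bounded and supported in $[0,p]$. Put $R_n=\sum_k(\omega^nD_k)*\varphi_k$. If $R_0$ is small on $v<v_2$, then each $R_n$ is the sum of an analytically small distribution on $[0,q]$ and a distribution that is small on $v<v_2$.

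*Proof.* Moving derivatives onto the $\varphi_k$, we may assume $D_k\in\mathcal A_0$. For $v>p$, $R_0$ equals the function

$$W(\zeta)=\sum_k\langle\varphi_k,\,D_k(\zeta-\cdot)\rangle .$$

This function is holomorphic on the universal cover of $\{|{\rm Im}\,\zeta|<1\}\setminus[0,p]$, and is uniformly bounded on compact subsets of the cover.

On $(p,v_2)$ it is small as a distribution and has a bounded derivative. Mollifying over a length equal to a small power of $\varepsilon$ gives $|W|\le C\varepsilon^\nu$ on a subinterval. The two-constants theorem for holomorphic functions extends this bound, with new $C$ and $\nu$, to every compact subset of the cover.

Let $W_n$ be the branch with $2\pi n<\arg(\zeta-v')<2\pi(n+1)$ for $v'\in[0,p]$. For $v>p$,

$$R_n-R_{n+1}=W_n(v+i0)-W_n(v-i0).$$

This difference is therefore $O(\varepsilon^\nu)$ locally uniformly in $v>p$. Its part in $v\le q$ satisfies

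$$\big\langle (R_n-R_{n+1})1_{v\le q},\,w\big\rangle=\int_{\mathcal C}d\zeta\,W_n(\zeta)\,w(\zeta), \tag{10}$$

where $\mathcal C\subset V$ runs clockwise around $[0,p]$ from $q-i0$ to $q+i0$.

To verify Eq. (10), collapse the contour onto the real axis for a single kernel $D_k(\zeta-v')$. Its logarithmic singularity is integrable and its jump is $\omega^nD_k-\omega^{n+1}D_k$. Then apply $\varphi_k$ in the variable $v'$.

The contour is compact in the cover, so this part is analytically small. Summing the differences from $R_0$ to $R_n$ proves the lemma. ∎

## IV. Leading neutron production data

The data used in Ref. [7] are as follows.

- **H1 [3]:** 29 points at each of seven values of $x_L$ from 0.365 to 0.905, with $x\le0.030$ and $7.3\le Q^2\le82\ {\rm GeV}^2$.
- **ZEUS [4]:** 25 points at each of twelve values of $x_L$ from 0.24 to 0.92, with $x\le0.032$ and $7\le Q^2\le1000\ {\rm GeV}^2$.

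We treat each $x_L$ separately, so no factorization of the $x_L$ and $\beta$ dependences is assumed. A *window* is a rectangle

$$\mathcal W=(v_1,v_2)\times(\tau_1,\tau_2),\qquad 0<v_1<v_2,$$

with $\tau_1>\ln Q_0^2$ and no threshold in $[\tau_1,\tau_2]$. It may be any such rectangle inside the measured region. Its edges are $\beta_{\max}=e^{-v_1}$ and $\beta_{\min}=e^{-v_2}$.

Two inputs are *$\varepsilon$-close in the data* if their cross sections satisfy

$$\Big|\int_{\mathcal W}dv\,d\tau\,\psi\,\delta\sigma_r\Big|\le\varepsilon\,\|\psi\|_{C^1}\qquad\text{for all }\psi\in C_c^\infty(\mathcal W). \tag{11}$$

This is weaker than pointwise agreement, and it requires no measured derivatives.

## V. The $\chi^2$ method and neutron FFs uncertainties

The quantities to be determined are the averages

$$\langle w\rangle_i=\int dv\,w(v)f_{0,i}(v)=\int_0^1d\beta\;w\big(\ln\tfrac1\beta\big)\,M_i(\beta,Q_0^2), \tag{12}$$

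where $w$ has Lipschitz constant at most one.

Divide $\mathcal W$ into $n$ bins of equal area and diameter at most $h$. Suppose that the bin averages of $\sigma_r$ are measured with Gaussian errors, whose known covariance matrix has largest eigenvalue $\delta_0^2$. Let $\chi^2_{n,1-\alpha}$ be the $1-\alpha$ quantile for $n$ degrees of freedom.

In place of a Hessian band we use the strict-bounds construction [24]. Retain every admissible input with $\chi^2\le\chi^2_{n,1-\alpha}$, and let $\mathcal I_i(w)$ be the range of $\langle w\rangle_i$ over this convex set. If the true input is admissible, it is retained with probability $1-\alpha$. All these intervals therefore cover simultaneously with at least that probability. What has to be proved is that they shrink.

**Lemma 5.** Any two retained inputs satisfy Eq. (11) with $\varepsilon=C(\delta_0+h)$, where $C$ does not depend on $n$.

*Proof.* For large $|N|$ in a sector, the Hermitian part of $\hat\Gamma$ is at most $-A\ln|N|+C$ with $A>0$. Since $\tau_1>\ln Q_0^2$, the transforms of $c_2*U$ and $c_L*U$ are $O(|N|^{-\mu})$ for some $0<\mu<1$. The bent contour of Lemma 1 bounds these kernels by $Cv^{\mu-1}$ for bounded $v$. With Eq. (4), this gives $\int_{\mathcal W}|\delta\sigma_r|\le C$.

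By the triangle inequality, the mean square difference of the bin averages is at most $4\delta_0^2\chi^2_{n,1-\alpha}/n\le C\delta_0^2$. Replacing $\psi$ by a constant in each bin costs at most $Ch\|\psi\|_{C^1}$. The remaining sum is at most $C\delta_0\sup|\psi|$. ∎

## VI. Results and discussions

### A. Neutron FFs determined by the cross section

**Theorem 1.** Let two admissible inputs be evolved with the same coupling, and let $i\in\{T,\Sigma,g\}$.

**(a)** If they are $\varepsilon$-close in the data and $w$ vanishes for $v\ge v_3$, where $v_3<v_2$, then

$$|\delta\langle w\rangle_i|\le\frac{C}{\ln(1/\varepsilon)}. \tag{13}$$

**(b)** If in addition $w$ is supported in a fixed compact subinterval of $(v_1,v_2)$, then $|\delta\langle w\rangle_i|\le C\varepsilon^\nu$.

**(c)** If their cross sections coincide in $\mathcal W$, then their distributions $M_T$, $M_\Sigma$ and $M_g$ coincide for all $\beta_{\min}<\beta\le1$.

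The constants depend on $\mathcal M$, the theory settings, the kinematics and the stated support of $w$.

*Proof.* Let $\Phi$ and $E$ be built from the difference $\delta f_0$ of the inputs.

*Step 1: derivatives of the data are small.* By Eqs. (4) and (5) and Lemma 1, each $\partial_\tau^kE$ is bounded, uniformly for $\tau\in[\tau_1,\tau_2]$. Choose $\tau_*\in(\tau_1,\tau_2)$ at which $\Delta$ and $\det\Omega$ are nonzero.

Let $\psi(v)$ be a test function in $(v_1,v_2)$. Average $\partial_\tau^k\langle E,\psi\rangle$ around $\tau_*$ with a mollifier of width $\eta$, and integrate by parts. Equation (11) gives

$$|\partial_\tau^k\langle E,\psi\rangle|_{\tau_*}\le C\,(\varepsilon\,\eta^{-k-2}+\eta)\,\|\psi\|_{C^m}.$$

Taking $\eta\propto\varepsilon^{1/(k+3)}$ shows that $\partial_\tau^kE$ is small on $(v_1,v_2)$. From now on, all derivatives are evaluated at $\tau_*$.

*Step 2: a representation of $\delta f_0$.* Choose $v_1<p<q<v_2$. Let $\chi(v)$ be smooth, equal to one near $(-\infty,v_1]$ and zero for $v\ge p$. Put $\varphi=\chi E$. By Step 1, every $\partial_\tau^k(E-\varphi)$ is small on $v<v_2$. Since $LE=0$, so is

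$$\partial_\tau^jL\varphi=-\partial_\tau^jL(E-\varphi).$$

Apply Lemma 4 to the coefficients of $\partial_\tau^j\circ L$, with $\varphi_k=\partial_\tau^k\varphi$. It shows that every $\partial_\tau^j(\omega^nL)\varphi$ is the sum of a small term and an analytically small term.

Equation (7) expresses $\Delta*\partial_\tau^k\varphi$ through these quantities. Invert $\Delta$, add the small term $\partial_\tau^k(E-\varphi)$, and invert $\Omega$ to obtain $\Phi(\tau_*)$. Then evolve its first three components back to $Q_0^2$. All these inverses lie in $\mathcal B$, so

$$\delta f_{0,i}=r+\sum_\kappa S_\kappa*Z_\kappa . \tag{14}$$

The sum is finite and the $S_\kappa\in\mathcal B$ are fixed. The remainder $r$ is small on $v<v_2$, and the $Z_\kappa$ are analytically small on $[0,q]$.

*Step 3: proof of (b).* Take $q$ below the support of $w$. For $v>q$, the function $S_\kappa(v-\cdot)$ is holomorphic near $[0,q]$. Hence $S_\kappa*Z_\kappa=O(\varepsilon^\nu)$ there, locally uniformly, and $\delta f_{0,i}$ is small on $(q,v_2)$.

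Mollifying $w$ over a length $\eta$ and using Eq. (4) gives $|\delta\langle w\rangle_i|\le C(\eta+\varepsilon^\nu\eta^{-m})$. The choice $\eta\propto\varepsilon^{\nu/(m+1)}$ proves (b).

*Step 4: proof of (a).* Cut off each $S_\kappa$ smoothly beyond $v_2$, which does not alter Eq. (14) for $v<v_2$. The sum becomes a compactly supported distribution $u$. Testing the $Z_\kappa$ with $e^{-i\xi v}$ gives, for the Fourier transform,

$$|\tilde u(\xi)|\le C(1+|\xi|)^m\min\big(1,\ \varepsilon^\nu e^{|\xi|}\big). \tag{15}$$

Extend $w$ evenly to $v<0$. For $\Lambda\ge1$, convolve it with a rescaled Schwartz function to obtain $w_\Lambda$, with spectrum in $|\xi|\le\Lambda$ and $|w-w_\Lambda|\le C/\Lambda$. Take $\chi_1\in C_c^\infty(-v_2,v_2)$ equal to one on $[-v_3,v_3]$. Then

$$\delta\langle w\rangle_i=\langle\delta f_{0,i},\chi_1(w-w_\Lambda)\rangle+\langle r,\chi_1w_\Lambda\rangle+\langle u,\chi_1w_\Lambda\rangle .$$

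The first term is at most $C/\Lambda$ by Eq. (4). The second is at most $C\varepsilon^\nu\Lambda^m$.

For the third, the Fourier transform of $\chi_1w_\Lambda$ is bounded by $C$ everywhere, and by $C\Lambda|\xi|^{-m-3}$ for $|\xi|\ge2\Lambda$. With Eq. (15), the third term is at most $C\varepsilon^\nu\Lambda^{m+1}e^{2\Lambda}+C/\Lambda$. The choice $\Lambda=1+\frac\nu4\ln(1/\varepsilon)$ proves (a).

Letting $\varepsilon\to0$ in (a) proves (c). ∎

Part (c) recovers everything that photon exchange in $\mathcal W$ can determine. The region $\beta\le\beta_{\min}$ does not enter Eq. (1) inside the window. Neither do $M_q-M_{\bar q}$ nor the differences between flavours of equal charge.

**Corollary 1.** A cross section that is not identically zero in $\mathcal W$ also determines the coupling $\alpha_s(Q^2)$.

*Proof.* Suppose that two admissible inputs with different couplings give the same cross section. Apply Steps 1 and 2 to the system with $d=18$, for which Lemmas 2 and 3 hold. They express each component of $\Phi(\tau_*)$ in the form (14).

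The bounds on $r$ and $Z_\kappa$ now hold for every $\varepsilon$. Thus $r=0$ on $v<v_2$. Also $Z_\kappa=0$, since it has compact support and annihilates all polynomials. Both sets of distributions therefore vanish for $v<v_2$, and so does the cross section. ∎

### B. Optimality of the logarithmic law

**Theorem 2.** Let $J=[j_1,j_2]\subset[0,v_1)$, and define

$$\rho=X_0+\sqrt{X_0^2-1},\qquad X_0=\frac{2v_1-j_1-j_2}{j_2-j_1}. \tag{16}$$

For each component $i$ and each integer $k\ge1$, there exist a continuous deformation with $|\delta f_{0,i}|\le1$ and a weight $w_k$, both supported in $J$, such that

$$\delta\langle w_k\rangle_i=\frac{\pi|J|^2}{32(k+1)},\qquad |\delta\sigma_r|\le C_{\rho'}\,\rho'^{-k}\quad\text{for every }1<\rho'<\rho. \tag{17}$$

The second bound is uniform on any bounded set of kinematics with $v\ge v_1$ and $Q^2\ge Q_0^2$. In particular, the right-hand side of Eq. (13) cannot be replaced by $o(1/\ln(1/\varepsilon))$.

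*Proof.* Parameterize $J$ by $v'=\frac12(j_1+j_2)+\frac12|J|\cos\vartheta$, and set

$$\delta f_{0,i}=\sin(k+1)\vartheta,\qquad w_k=\frac{|J|\,\sin\vartheta\,\sin(k+1)\vartheta}{4(k+1)}.$$

The inequality $|\sin(k+1)\vartheta|\le(k+1)\sin\vartheta$ shows that $|dw_k/dv'|\le1$. The first formula in Eq. (17) follows from $\int_0^\pi\sin^2\vartheta\,\sin^2(k+1)\vartheta\,d\vartheta=\pi/4$.

By orthogonality of the Chebyshev polynomials of the second kind, the deformation annihilates all polynomials of degree below $k$. By Lemma 1, the kernel that maps the input at $v'$ to $\sigma_r$ at $v\ge v_1$ is holomorphic for ${\rm Re}\,v'<v_1$. This half-plane contains every ellipse with foci $j_1,j_2$ and Bernstein parameter $\rho'<\rho$.

The Chebyshev expansion of the kernel therefore approximates it on $J$ by a polynomial of degree below $k$, with error $C_{\rho'}\rho'^{-k}$. This proves the second formula. Taking $k\propto\ln(1/\varepsilon)$ gives the last assertion. ∎

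Positivity does not improve the law. If $j_1>0$, the SKTJ17 distributions are bounded away from zero on $J$. A fixed small multiple of these deformations can then be added to them without making any flavour negative.

Table I evaluates Eq. (16) for the three values of $x_L$ displayed in Ref. [7]. Asymptotically, each additional shape mode at $\beta\ge1/2$ requires data more precise by at least the factor $\rho$.

**Table I.** Suppression factors for the region $\beta\ge1/2$, with the nominal limit $x\le0.032$.

| $x_L$ | $\beta_{\max}$ | $\rho$ |
|---|---|---|
| 0.24 | 0.042 | 16.2 |
| 0.55 | 0.071 | 13.2 |
| 0.92 | 0.40 | 2.9 |

### C. Uncertainties and comparison with earlier fits

**Corollary 2.** At fixed coupling and for small $\delta_0+h$, the intervals of Sec. V have widths

$$|\mathcal I_i(w)|\le
\begin{cases}C(\delta_0+h)^\nu & \text{for } w \text{ as in Theorem 1(b)},\\[2pt]
C\big/\ln\dfrac1{\delta_0+h} & \text{for } w \text{ as in Theorem 1(a)}.\end{cases} \tag{18}$$

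Conversely, let the errors be independent and equal to $\delta_0$. There are a weight $w$ and an admissible input for which every interval with coverage $1-\alpha\ge0.68$ on the admissible class has width at least $c/\ln(\sqrt n/\delta_0)$, with probability at least $0.3$. Here $c>0$ is a constant.

*Proof.* Equation (18) combines Lemma 5 and Theorem 1.

For the converse, use Theorem 2 with $k\le C\ln(\sqrt n/\delta_0)$. It gives two admissible inputs whose predictions differ by at most $0.1\,\delta_0/\sqrt n$ in each bin, and whose averages differ by $c/\ln(\sqrt n/\delta_0)$. The two Gaussian laws of the data are at total variation distance below $0.04$. Under either law, a valid interval contains both averages with probability at least $1-2\alpha-0.04>0.3$. ∎

The upper and lower logarithmic bounds have the same order when $h$ and $1/n$ scale as positive powers of $\delta_0$. In that regime no method with valid coverage has a better worst-case rate.

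Averaging is necessary for finite data. The Hobby–Rice theorem states that any $n$ integrable functions on an interval are orthogonal to some sign function $\varsigma=\pm1$ with at most $n$ sign changes [25]. At a fixed $x_L$, apply it on $[0,v_2]$ to the data kernels multiplied by the SKTJ17 gluon. Then $(1+\varsigma)M_g$ is non-negative, equals either zero or twice the fitted gluon at each such $\beta$, and gives exactly the same predictions. The pointwise Hessian bands of Refs. [6–8] therefore depend on their ansatz.

A similar distinction applies to the large-$\beta$ exponents $b_q$ and $b_g$, which were frozen in Ref. [7]. Exact data determine them, by Theorem 1(c). Data with nonzero errors cannot bound them without further assumptions. A bounded change of the input confined to $1-\beta<\eta$ can alter the exponents while changing $\sigma_r$ only by $O(\eta)$.

## VII. Other processes and future measurements

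The proofs use only Eqs. (1) and (2) and properties (K1)–(K3). They apply unchanged to leading proton and diffractive distributions, and to inclusive DIS in the photon-exchange approximation. They also apply to pion distributions when pion exchange with a known flux is assumed. Within that assumption, the solutions with and without an input gluon discussed in Ref. [9] cannot give identical cross sections in a window, unless the two gluons agree above its lower edge.

For the Electron-Ion Collider and Jefferson Lab, the results favour kinematic reach. Outside the window the worst-case error falls only as the inverse logarithm of the precision. Bringing a region of $\beta$ inside the window changes this to a power law.

## VIII. Summary and conclusion

We have shown that the leading neutron cross section in any window determines the singlet, gluon and charge non-singlet neutron FFs at all larger $\beta$, together with $\alpha_s$. No functional form, flavour symmetry, second beam energy or large-$\beta$ measurement is required. The determination is stable with a power law inside the window and with the optimal law $1/\ln(1/\varepsilon)$ above it. The associated confidence intervals have guaranteed coverage and attain the logarithmic rate.

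These statements hold within the fixed-order, leading-twist, zero-mass theory used in the existing fits. They do not include higher twists, heavy-quark mass corrections or missing orders. We have not evaluated the constants $C$ and $\nu$, and we do not claim smaller numerical errors from the present HERA data. Computing the intervals of Sec. V for those data is a convex optimization problem that remains to be carried out.
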